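# The Quantitative Linear-Time–Branching-Time Spectrum via Path Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantitative linear-time–branching-time spectrum turns any distance between traces into a hierarchy of game-defined distances between states. We give a short proof of the spectrum theorem. Every distance in the hierarchy is obtained by minimizing, over a class of maps between paths, how far a path is moved. Arbitrary maps give the linear distances, prefix-preserving maps the branching ones, and isomorphisms the bisimulation distance. Triangle inequalities then follow by composing maps, and the ordering by comparing classes of maps. Examples over one label separate all the distances, without any assumption on the trace distance.

## 1 Introduction

### 1.1 Motivation

Quantitative verification asks how far one system is from matching another. The answer depends on how executions are compared, and on how much branching structure is observed. The central result of Fahrenberg's thesis [5, Sections 5.3–5.5], based on joint work with Legay [6], separates these two choices. Any trace distance induces a spectrum of system distances. These satisfy the triangle inequality, are ordered as in van Glabbeek's spectrum [10], specialize to its relations, and are topologically inequivalent.

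The proof in [5] uses a minimax lemma and a composite strategy with seven paths of memory. For inequivalence it uses a transfer principle, which requires a separating trace distance, and it imports the counterexamples from [10]. We show that none of these tools is needed.

### 1.2 Related Work

The closest shorter argument is that of Fahrenberg, Thrane and Larsen [7], following Černý, Henzinger and Radhakrishna [4]. It covers trace inclusion and simulation only, and assumes determinacy for the latter. Our composition of maps is a static form of their composition of strategies. Other treatments of spectra of distances use Galois connections [3] or graded monads [8]; they do not take an arbitrary distance on infinite traces as input.

Several of our ingredients are borrowed:

- Making a distance by minimizing a cost over morphisms goes back to Lawvere [14].
- Strategies are read as morphisms of trees in the theory of game comonads [1].
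- Duplicating successors turns bisimilarity into isomorphism, as in Janin and Walukiewicz [13].
- The trees of Lemma 5 follow a recursion familiar from nested simulation [11, 2], and ordinals are standard examples of transition systems.

### 1.3 Contributions

We state the spectrum theorem in Section 2 and prove it, without appeal to outside results, in Sections 3 and 4. The new step is a closed formula for each distance, valid for all trace distances. The separation result is stronger than the original: it needs no separation hypothesis, and it determines all valid inequalities between the distances.

Section 5 treats the supplementary fixed-point equations of [5]. Our definitions repair those of [5] at three points. Section 6 shows that the theorem would be false without each repair, and proves that ordering, specialization and inequivalence also hold for the original sup-inf values.

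## 2 Traces, Games, and Distances

A *hemimetric* is a $[0,\infty]$-valued function of two arguments which vanishes on the diagonal and satisfies the triangle inequality. Fix a nonempty set $\mathbb K$ of labels. A *trace distance* is a hemimetric $d$ on the finite and infinite words over $\mathbb K$ which is $\infty$ on words of different lengths. The *discrete* trace distance is $\infty$ on all pairs of distinct words.

Fix a labeled transition system (LTS) with state set $S$, of any size and branching. Let $P$ be its set of finite and infinite paths. We identify a state with the empty path at that state, and write $\operatorname{tgt}\pi$ for the last state of a finite path. By $d(\pi,\rho)$ we mean the distance between the traces of $\pi$ and $\rho$. This is a hemimetric on $P$.

A *position* is a pair of paths of equal length, called left and right. Player 1 *challenges* by adding a transition to one path, and Player 2 *answers* by adding a transition to the other. The utility of a play is $\infty$ if she cannot answer. Otherwise it is $d(\pi,\rho)$, where $\pi$ and $\rho$ are the left and right paths eventually built. The *value* of a game is the infimum, over her strategies, of the supremum of the utilities that the strategy allows.

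In the *bisimulation game*, Player 1 challenges on either side for as long as he likes. Its value is $v_\infty$.

The other games are divided into *phases*. In a phase, Player 1 picks a side and makes any number of challenges there, possibly none. An infinite phase ends the game. In a *branching* game ($\mathsf B$) each challenge is answered at once. In a *linear* game ($\mathsf L$) Player 2 answers after seeing all challenges of the phase.

The game of *rank* $2k$ has $k$ phases. The game of rank $2k+1$ has $k$ phases, followed by at most one further challenge on either side. For $\mathsf C\in\{\mathsf L,\mathsf B\}$, let $v_n^{\mathsf C}$ be the value of the game of rank $n$. For $n\ge2$, let $u_n^{\mathsf C}$ be its value when the first phase must be on the left. For $k\ge 1$ these are the distances of the spectrum:

| | $\mathsf B$ | $\mathsf L$ |
|---|---|---|
| $u_{2k}$ | $k$-nested simulation | $k$-nested trace inclusion |
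| $v_{2k}$ | $k$-nested simulation equivalence | $k$-nested trace equivalence |
| $u_{2k+1}$ | $k$-nested ready simulation | $k$-nested ready inclusion |
| $v_{2k+1}$ | $k$-nested ready simulation equivalence | $k$-nested ready equivalence |

Allowing infinitely many phases gives $v_\infty$ in both columns, since phases may have length one. We omit the superscript when a statement applies to each column.

**Theorem 1.** *Let $d$ be any trace distance. The distances $v_\infty$ and $u_n^{\mathsf C},v_n^{\mathsf C}$, for $n\ge2$, have the following properties.*

**(a)** *They are hemimetrics on $S$.*

**(b)** *They satisfy*
$$u_n\le v_n\le u_{n+2},\qquad u_n\le u_{n+1},\qquad v_n\le v_{n+1}\le v_\infty,\qquad u_n^{\mathsf L}\le u_n^{\mathsf B},\qquad v_n^{\mathsf L}\le v_n^{\mathsf B}.$$

**(c)** *If $d$ is discrete, they vanish exactly on the classical relations of the same names. In particular, $u_4^{\mathsf L}$ and $v_4^{\mathsf L}$ give possible-futures inclusion and equivalence.*

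**(d)** *There is a countable LTS with the following property. If $x,y$ are two of the distances and $x\le y$ does not follow from* (b) *by transitivity, then $y(s,t)=0$ and $x(s,t)=\infty$ for some states $s,t$.*

Give $u_{n+1}$ and $v_n$ the same level $n+1$. Within a column, (b) orders the distances by level, so $u_{n+1}$ and $v_n$ are incomparable by (d). Moreover, in (d) every $y$-ball around $s$ contains $t$, and no $x$-ball does. Hence the distances are pairwise topologically inequivalent.

## 3 General Properties of Matchings

Let ${\uparrow}\pi$ be the set of paths having $\pi$ as a prefix. A *matching* from $\pi$ to $\rho$ is a length-preserving map $f:{\uparrow}\pi\to{\uparrow}\rho$ with $f\pi=\rho$. We use four classes of maps:

- $\mathsf L$ consists of all matchings.
- $\mathsf B$ consists of the matchings which preserve the prefix order.
- $\mathsf I$ consists of the matchings which are isomorphisms of prefix orders.
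- $\mathsf O$ is defined like $\mathsf L$, using only extensions of $\pi$ and $\rho$ by at most one transition.

For $e:P\times P\to[0,\infty]$, put $e^*(\pi,\rho)=e(\rho,\pi)$. For each class $\mathsf C$ define
$$\mathsf Ce(\pi,\rho)=\inf_{f\in\mathsf C(\pi,\rho)}\ \sup_{\xi\in\operatorname{dom}f}e(\xi,f\xi),\qquad \overline{\mathsf C}e=\max\bigl(\mathsf Ce,\ (\mathsf C(e^*))^*\bigr),$$
where $\inf\emptyset=\infty$.

**Lemma 2.** *If $e$ is a hemimetric, so are $\mathsf Ce$ and $\overline{\mathsf C}e$.*

*Proof.* Each class contains the identities, so $\mathsf Ce(\pi,\pi)=0$. Each class is closed under composition, and
$$e(\xi,gf\xi)\le e(\xi,f\xi)+e(f\xi,gf\xi).$$
Taking the supremum over $\xi$ and then the infimum over $f$ and $g$ gives the triangle inequality. Transposes and maxima of hemimetrics are hemimetrics. ∎

We regard game values as functions on $P\times P$. At an infinite position the play is over and the value is $d$. On paths of different lengths we set it to $\infty$.

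**Proposition 3.** *We have $v_0=d$ and $v_1=\overline{\mathsf O}d$. For $\mathsf C\in\{\mathsf L,\mathsf B\}$ and $n\ge0$,*
$$u_{n+2}^{\mathsf C}=\mathsf Cv_n^{\mathsf C},\qquad v_{n+2}^{\mathsf C}=\overline{\mathsf C}v_n^{\mathsf C}.$$

*Proof.* Consider a left phase from $(\pi,\rho)$ followed by the game of rank $n$. A strategy for Player 2 consists of an answer $f\xi$ to each $\xi\in{\uparrow}\pi$ and, for each finite $\xi$, a strategy for the remaining game at $(\xi,f\xi)$.

If an answer is missing, the strategy allows utility $\infty$. Otherwise $f$ is a matching. In a linear phase every matching can occur. In a branching phase exactly those in $\mathsf B$ can occur, because the answer to a prefix is fixed before the rest is seen.

For fixed $f$ the remaining strategies are chosen independently, so all of them can be taken within $\varepsilon$ of optimal. The value is therefore $\inf_f\sup_\xi v_n(\xi,f\xi)=\mathsf Cv_n(\pi,\rho)$.

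Exchanging the sides gives $(\mathsf C(v_n^*))^*$ for a right phase, and letting Player 1 pick the side gives the maximum. The same argument with $\mathsf O$ computes $v_1$. ∎

For bisimulation, fix an infinite cardinal $\kappa$ at least as large as the number of transitions. The *expansion* of the LTS has the same states, with every transition replaced by $\kappa$ parallel copies.

**Proposition 4.** *For states $s,t$, the value $v_\infty(s,t)$ equals $\mathsf Id(s,t)$ computed in the expansion.*

*Proof.* Given an isomorphism $f$, Player 2 lifts each challenge to any of its copies and answers according to $f$ or $f^{-1}$. Every outcome has the traces of some pair $(\xi,f\xi)$. Hence $v_\infty\le\mathsf Id$.

Conversely, let $\theta$ be a strategy which always answers. We build $f$ by induction on length. To each pair $(\xi,f\xi)$ we attach a $\theta$-play which builds that pair, up to copies.

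Let $M$ be the set of possible next rounds of the attached play, a round being a challenge together with its $\theta$-answer. Each transition leaving $\operatorname{tgt}\xi$ is the left transition of at least one and at most $\kappa$ rounds, hence of exactly $\kappa$ elements of $M\times\kappa$. So the one-step extensions of $\xi$ can be indexed bijectively by $M\times\kappa$, with $(m,i)$ indexing a copy of the left transition of $m$. The same holds on the right. Match equal indices $(m,i)$, and prolong the attached play by $m$.

Extending $f$ to infinite paths by limits gives an isomorphism. Every $d(\xi,f\xi)$ is the utility of a $\theta$-play, so $\mathsf Id\le v_\infty$. ∎

Theorem 1(a) follows from Lemma 2 and these two propositions.

## 4 The Distance Spectrum

### 4.1 Inequalities

The operators $\mathsf C$ and $\overline{\mathsf C}$ are monotone, and
$$e\le\mathsf Oe\le\mathsf Le\le\mathsf Be.$$
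The first inequality holds because $f\pi=\rho$, the second by restricting maps, and the third because $\mathsf B\subseteq\mathsf L$.

In particular, $v_0\le v_1\le v_2$. Applying $\overline{\mathsf C}$ repeatedly gives $v_n\le v_{n+1}$ for all $n\ge0$, and applying $\mathsf C$ then gives $u_n\le u_{n+1}$. We have $u_n\le v_n$ by definition, and $v_n\le\mathsf Cv_n=u_{n+2}$.

By induction on $n$, the inequality $\mathsf Le\le\mathsf Be$ puts each linear distance below its branching counterpart. Finally, a strategy for the bisimulation game serves in every branching game, so $v_n^{\mathsf B}\le v_\infty$. This proves (b).

### 4.2 The Discrete Case

Let $d$ be discrete, so that all values are $0$ or $\infty$. Write $s\preceq_nt$ for $u_n(s,t)=0$ and $s\sim_nt$ for $v_n(s,t)=0$.

Then $\sim_0$ relates all states, and $\sim_1$ relates the states with the same enabled labels. Since $d$ is symmetric, ${\sim_n}={\preceq_n}\cap{\succeq_n}$ for $n\ge2$. For finite paths, $v_n(\pi,\rho)=0$ holds exactly when the traces agree and $\operatorname{tgt}\pi\sim_n\operatorname{tgt}\rho$. Proposition 3 therefore reads as follows.

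**(L)** $s\preceq^{\mathsf L}_{n+2}t$ iff every infinite trace of $s$ is a trace of $t$, and for each finite path $s\xrightarrow{\sigma}s'$ there is a path $t\xrightarrow{\sigma}t'$ with $s'\sim^{\mathsf L}_nt'$.

**(B)** $s\preceq^{\mathsf B}_{n+2}t$ iff $(s,t)$ belongs to a simulation contained in $\sim^{\mathsf B}_n$.

For (B), the pairs $(\operatorname{tgt}\xi,\operatorname{tgt}f\xi)$ of a zero-cost matching form such a simulation. Conversely, such a simulation yields a zero-cost matching one transition at a time.

These clauses are the recursive definitions of the classical relations [10, 11, 12], with infinite traces included as in [5]. Nested simulation is often defined with $\succeq_n$ in place of $\sim_n$. This is equivalent: a simulation inside $\succeq_n$ lies inside $\sim_{n-2}$, and hence inside $\preceq_n$.

Similarly, the pairs of states reached under a zero-cost strategy in the bisimulation game form a bisimulation, and a bisimulation supplies such a strategy. This proves (c).

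### 4.3 Separation

Fix a label $a$. On traces using only $a$, **every trace distance is discrete**, because distinct traces have different lengths. We may therefore use (L) and (B), whatever $d$ is.

Write $0$ for a state without transitions, $a.p$ for prefixing, and $+$ for choice. Define finite trees by
$$p_2=0,\quad q_2=a.0,\qquad p_3=a.0,\quad q_3=a.0+a.a.0,$$
$$p_{n+2}=a.q_n,\qquad q_{n+2}=a.p_n+a.q_n.$$

**Lemma 5.** *For $n\ge2$ we have $p_n\preceq_n^{\mathsf B}q_n$ and $p_n\not\sim_{n-1}^{\mathsf L}q_n$. For $n\ge3$ we also have $q_n\not\preceq_{n-1}^{\mathsf L}p_n$.*

*Proof.* The case $n=2$ is immediate. For $n=3$, the relation $\{(p_3,q_3),(0,0)\}$ is a simulation inside $\sim_1$, and only $q_3$ has the trace $aa$.

Assume the claims for $n$, and put $p=p_{n+2}$ and $q=q_{n+2}$. The transition $q\to p_n$ can only be answered by $p\to q_n$. Since $p_n\not\sim^{\mathsf L}_{n-1}q_n$, clause (L) gives $q\not\preceq^{\mathsf L}_{n+1}p$. This proves both negative claims.

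For the positive claim, all relations are branching. Take a simulation $R\subseteq{\sim_{n-2}}$ containing $(p_n,q_n)$. Then
$$R_1=\{(p,q)\}\cup\mathrm{id},\qquad R_2=\{(q,p)\}\cup R\cup\mathrm{id}$$
are simulations. Clearly $p\sim_0q$ and $p\sim_1q$. If $2\le m\le n$ and $p\sim_{m-2}q$, then $R_1$ and $R_2$ lie inside $\sim_{m-2}$, so $p\sim_mq$. By induction $p\sim_nq$. Thus $R_1\subseteq{\sim_n}$, and $p\preceq_{n+2}q$. ∎

Next take the ordinals up to $\omega^2+1$ as states, with $\alpha\xrightarrow{a}\beta$ whenever $\beta<\alpha$.

**Lemma 6.** *We have $\omega^2+1\sim_n^{\mathsf L}\omega^2$ for every $n$, but $\omega^2+1\not\preceq_2^{\mathsf B}\omega^2$.*

*Proof.* We show by induction on $k$ that $\alpha\sim^{\mathsf L}_{2k}\beta$ whenever $\alpha,\beta\ge\omega\cdot k$. The case $k=0$ is trivial.

Let $\alpha,\beta\ge\omega\cdot(k+1)$. There are no infinite paths, and empty paths are matched by induction. Given a path of length $m\ge1$ from $\alpha$ to $\alpha'$, put $\beta'=\min(\alpha',\omega\cdot k)$ and answer with
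$$\beta\to\beta'+(m-1)\to\cdots\to\beta'.$$
Either $\alpha'=\beta'$ or both are at least $\omega\cdot k$, so $\alpha'\sim^{\mathsf L}_{2k}\beta'$. Clause (L) and symmetry complete the induction.

For the second claim, suppose that a simulation contains a pair $(\alpha,\beta)$ with $\alpha>\beta$, and take $\beta$ least. Answering $\alpha\to\beta$ produces such a pair $(\beta,\beta')$ with $\beta'<\beta$, a contradiction. ∎

*Proof of Theorem 1(d).* Take the disjoint union of these systems, and suppose that $x\le y$ does not follow from (b). Then $y$ has finite rank $n$. Let $m\le\infty$ be the rank of $x$. By (b), one of the following cases applies.

1. *$y$ is linear, and $x$ is branching or $v_\infty$.* Then $x\ge u_2^{\mathsf B}$. Use $(\omega^2+1,\omega^2)$.
2. *$m>n$.* Then $x\ge u_{n+1}^{\mathsf L}$ and $y\le v_n^{\mathsf B}$. Use $(q_{n+2},p_{n+2})$, noting that ${\preceq_{n+2}}\subseteq{\sim_n}$ and that $\sim_n$ is symmetric.
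3. *$x$ is a $v_m$ and $y$ is a $u_n$, with $m\ge n-1$.* Then $x\ge v_{n-1}^{\mathsf L}$ and $y\le u_n^{\mathsf B}$. Use $(p_n,q_n)$. ∎

## 5 Recursive Characterizations

Section 5.6 of [5] supplements the spectrum with fixed-point equations. It assumes that $d=g\circ\varphi$, where $\varphi$ takes values in a complete lattice, $g$ is monotone, $\varphi(\epsilon,\epsilon)=\bot$, and
$$\varphi(x\sigma,y\tau)=F(x,y,\varphi(\sigma,\tau))$$
with $F$ monotone in its last argument.

These assumptions do not suffice. Let $d=\varphi$ be $1$ on infinite traces which differ infinitely often, and $0$ on all other pairs of equal length. Take $g=\mathrm{id}$ and $F(x,y,\alpha)=\alpha$. An $a$-loop and a $b$-loop then have simulation distance $1$, while the least fixed point is $0$.

For the linear distances we keep Proposition 3, which is an explicit recursion for every $d$. For the branching distances we prove the equations of [5] under two further hypotheses.

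For finite paths with traces $x_1\dots x_m$ and $y_1\dots y_m$, put
$$G_{\pi,\rho}(\alpha)=g\bigl(F(x_1,y_1,\dots F(x_m,y_m,\alpha)\dots)\bigr),$$
so that $G_{\pi,\rho}(\bot)=d(\pi,\rho)$. The hypotheses are:

1. Each $G_{\pi,\rho}$ preserves all infima and all nonempty suprema.
2. On infinite traces, $d$ is the supremum of its values on prefixes of equal length.

They hold for the point-wise and accumulating distances, for example. The limit-average distance violates the second.

The value of a branching game depends only on the set $W$ of sequences of sides on which Player 1 may challenge. Indeed, Player 2 can ignore the phase boundaries, and Player 1 can postpone them until he changes side. Let $W/c$ be the set of sequences still allowed after a challenge $c$. The equations are
$$h_W(s,t)=\sup_c\,\inf_{c'}\,F\bigl(x,y,h_{W/c}(s',t')\bigr).$$
Here $c$ is an allowed challenge, $c'$ is an answer, and $s\xrightarrow{x}s'$, $t\xrightarrow{y}t'$ are the left and right transitions of this round.

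**Proposition 7.** *Under these hypotheses, if $h$ is the least solution, the game $W$ has value $g(h_W(s,t))$ at $(s,t)$.*

*Proof.* For any family $k$ put $\hat k_W(\pi,\rho)=G_{\pi,\rho}(k_W(\operatorname{tgt}\pi,\operatorname{tgt}\rho))$. By the first hypothesis, this operation preserves nonempty suprema and turns the equations into
$$\hat k_W=\max\bigl(d,\ \sup_c\inf_{c'}\hat k_{W/c}\bigr),$$
where $\hat k_{W/c}$ is evaluated at the next position. The game values $V_W$ satisfy the same equations, and $\hat\bot=d\le V$. Induction along the transfinite iteration from $\bot$ gives $\hat h\le V$.

Conversely, suppose $\hat h_W(s,t)<\infty$. Player 2 can answer the $j$th challenge so that $\hat h$ increases by at most $\varepsilon2^{-j}$. Since $d\le\hat h$, every finite outcome has utility at most $\hat h_W(s,t)+\varepsilon$. By the second hypothesis, so does every infinite outcome. ∎

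This is the standard transfer argument for least fixed points (cf. [3]), combined with the greedy strategy of [5].

## 6 Comparison with the Original Definitions

The switch counter of [5] counts our phases. The three differences are as follows.

**Orientation.** In [5], the equivalence distances are defined as $\max(u_n(s,t),u_n(t,s))$. This equals $v_n$ when $d$ is symmetric. If $d(a,b)=0<d(b,a)$, however, the maximum is positive at $(a.0,b.0)$ while $u_4$ vanishes there, contradicting (b). We use the orientation of the fixed-point equations in [5]. We also compare topologies without symmetrizing, as the proofs in [5] do; otherwise $u_n$ and $v_n$ would be equivalent for symmetric $d$.

**Order of play.** In [5], the value is $\sup_{\theta_1}\inf_{\theta_2}$, and a minimax lemma identifies it with $\inf_{\theta_2}\sup_{\theta_1}$. We start from the latter, and omit the uniformity condition introduced for that lemma.

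For branching games, the two values agree whenever $d$ is Borel on $\mathbb K^\omega\times\mathbb K^\omega$, with $\mathbb K$ discrete. This follows from Martin's theorem that perfect-information games with Borel winning sets are determined [15], and it covers all example distances in [5]. Example 9 shows that the lemma fails in general.

**Blindness.** In the linear games of [5], Player 1 fixes his strategy first, and learns after each phase only the state where the answer ended. We let him see the answer itself. This makes no difference on trees, where a state determines the path to it. Example 10 shows that it matters elsewhere.

Write $\underline x$ for the sup-inf version of a distance $x$, with blind strategies in the linear case and with our orientation.

**Proposition 8.** *Parts* (b), (c) *and* (d) *of Theorem 1 also hold for the values $\underline x$.*

*Proof.* Each inequality in (b) enlarges the set of strategies of Player 1.

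For discrete $d$, Player 1 aims to reach a label mismatch or an unanswered challenge. Counting a linear phase as one move, this is a reachability game on pairs of states together with the phase data. In such a game one player has a winning strategy depending only on the current vertex [16]. For Player 1 this strategy is blind, so $\underline x=x$. This gives (c). It also gives (d), whose examples use only one label. ∎

**Example 9.** The sup-inf simulation distance can violate the triangle inequality. This answers negatively the question in [7] of whether determinacy can be dropped.

Consider the game in which I and II alternately choose bits $\beta_0,\gamma_0,\beta_1,\gamma_1,\dots$, and I wins iff $(\beta,\gamma)\in X$. By the axiom of choice there is an $X$ for which neither player has a winning strategy [9].

Let each of three states $s_1,s_2,s_3$ have two loops, labeled by its own copy of $\{0,1\}$. Write $\alpha^{(i)}$ for the trace from $s_i$ spelling $\alpha$. Take the least preorder which relates

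- all finite traces of equal length;
- $(b\gamma)^{(1)}$ to $\beta^{(2)}$, for both bits $b$, whenever $(\beta,\gamma)\in X$;
- $\beta^{(2)}$ to $\gamma^{(3)}$ whenever $(\beta,\gamma)\notin X$.

Let $d$ be $0$ on this preorder and $\infty$ elsewhere. A Player-1 strategy forcing positive utility at $(s_1,s_2)$ would win the game above for II. One at $(s_2,s_3)$ would win it for I. So $\underline u_2^{\mathsf B}$ vanishes on both pairs.

At $(s_1,s_3)$, Player 1 plays $0$ and then always repeats the previous answer. The outcome is $((0\gamma)^{(1)},\gamma^{(3)})$. These traces are unrelated, since no $(\beta,\gamma)$ is both in and outside $X$. Hence $\underline u_2^{\mathsf B}(s_1,s_3)=\infty$.

**Example 10.** The blind values can also violate the triangle inequality. Let $s$ have loops $0,1$, and let $t$ have loops $0',1'$. Put $d(\sigma,\tau)=0$ if $\sigma=\tau$. Also put $d(\sigma,\tau)=0$ if $\sigma$ is unprimed, $\tau$ is primed, their lengths agree, and either the length is below $2$ or
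$$\sigma_1\equiv\tau_1\equiv\sigma_0+\tau_0\pmod 2.$$
Let $d=\infty$ otherwise.

At $(s,t)$ a blind Player 1 learns nothing, so his challenges are fixed in advance. Player 2 chooses her first bit to make the sum equal his second bit, and then copies that bit. Thus all blind values vanish at $(s,t)$.

The root $t'$ of the unfolding of $t$ is at distance $0$ from $t$. At $(s,t')$, however, Player 1 sees $\tau_0$ after a phase of length one, and can choose $\sigma_1\not\equiv\sigma_0+\tau_0$. So $\underline u_4^{\mathsf L}(s,t')=\infty$.

The same move gives $\underline v_\infty(s,t)=\infty$. Example 10 therefore also separates bisimulation distance from its blind version, the $\infty$-nested trace equivalence distance of [5]. That version lies between all $\underline v_n^{\mathsf L}$ and $\underline v_\infty$ by inclusion of strategies. Proposition 8 then separates it from every linear distance of finite rank.

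## 7 Conclusion

The spectrum is generated from the trace distance by minimizing over four classes of maps. Its metric properties reflect that these classes are closed under composition, and its order reflects restriction and inclusion of maps. Its strictness is already visible in the lengths of traces. None of these arguments requires continuity, finite branching, separation, or determinacy.
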